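# Pattern frequency sequences determine almost every pattern

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S_{n,q}(c)$ count the $n$-permutations with exactly $c$ copies of the pattern $q$. These numbers do not change when $q$ is reversed, complemented or inverted. We prove that almost every pattern shares them only with its eight images under these operations. Consequently the patterns of length $k$ fall into $(1/8+o(1))\,k!$ strong Wilf classes. The proof reads $q$ from the upper ends of its frequency sequences, where long runs of internal zeros separate permutations according to their structure.

## 1. Introduction

A *copy* of the pattern $q\in S_k$ in $p\in S_n$ is a subsequence of $p$ in the same relative order as $q$. Write $c_q(p)$ for the number of copies. For instance $c_{132}(25314)=2$, the copies being $253$ and $254$. Let $S_{n,q}(c)$ be the number of $p\in S_n$ with $c_q(p)=c$. Bóna, Sagan and Vatter [4] named $(S_{n,q}(c))_{c\ge0}$ the *frequency sequence* of $q$ for $n$. They studied its *internal zeros*, the zero terms lying between nonzero ones, by describing the permutations with nearly the largest number of copies.

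We ask how much these sequences know about $q$. Two patterns are *strongly Wilf equivalent* if all their frequency sequences agree. Reversal, complement and inverse generate a group of order eight, and $q$ is strongly Wilf equivalent to its images under this group, which we call the *symmetries* of $q$.

The terms with $c=0$ do not determine a pattern up to symmetry, and infinite families of coincidences are known [2, 13]. The central part of the sequence is asymptotically normal for every pattern of length at least two [8]. Much less is known about the sequence as a whole. The only nontrivial strong equivalences reported in Steingrímsson's survey [14] concern vincular patterns. Conway and Guttmann [5] found that the strong Wilf classes of length four are exactly the seven symmetry classes. We know of no earlier result that determines the class of a positive proportion of all patterns.

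**Theorem 1.1.** *All but $o(k!)$ patterns $q\in S_k$ have the following property. If $\tilde q$ is any pattern with $S_{n,\tilde q}(c)=S_{n,q}(c)$ for all $c$ and all $n\le\exp(k^{1/30})$, then $\tilde q$ is a symmetry of $q$. In particular, $S_k$ has $(1/8+o(1))\,k!$ strong Wilf classes.*

Call $q$ and $\tilde q$ *equivalent* if they satisfy the equalities in the theorem. Section 2 lists properties of a typical pattern, and Section 3 shows that a permutation with many copies of it is close to an inflation of it. The argument then splits according to whether $q$ has two entries a knight's move apart. If it has none, the frequency sequences count the small subgraphs of a graph attached to $q$ (Section 4), and these counts determine $q$ (Section 5). If it has such a pair, the entries of $q$ can be read off one at a time (Section 6).

Section 3 is a permutation analogue of work on the inducibility of random graphs [7, 15], and its sequential count follows Pippenger and Golumbic [12]. In Section 5 we distinguish vertices by the method of Bollobás [3] (see also Mossel and Sun [11]) and use the triangularity argument of Lovász [9].

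## 2. Typical patterns

Throughout, $k$ is large and implied constants are absolute. Put
$$L=k^{1/10},\qquad \lambda=k^{1/20},\qquad B=k^{1/100},\qquad \varepsilon=e^{-\lambda/2}.$$
We speak of *entries* of $q$ and *points* of $p$. In a copy, each entry is *played* by a point.

Two entries are at distance $(a,a')$ if their positions differ by $a$ and their values by $a'$. They form a *bond* at distance $(1,1)$ and a *knight* at distance $(2,1)$ or $(1,2)$. A *separator* of two entries is an entry strictly between them in position or in value. Two entries are *linked* if $\min(a,a')\le L$ and *close* if $\max(a,a')\le L$. An entry is *isolated* if no other entry is within $L$ of it in position and within $k^{3/5}$ in value.

**Lemma 2.1.** *For almost every $q\in S_k$, the following hold for $q$ and all its symmetries.*

* **(T1)** *Different close pairs are disjoint and are not joined by a chain of at most three links. No entry in or linked to a close pair is within $L$ of the border of the plot. There are at most $\log k$ bonds and knights.*
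* **(T2)** *No entry is within $2L$ of a corner of the plot in both coordinates.*
* **(T3)** *If $r$ entries fit in a rectangle with at most $r+k^{1/50}$ columns and rows, then $r\le2$ or $r\ge k-L$.*
* **(T4)** *Any ten consecutive positions, and any ten consecutive values, include an isolated entry. Any two entries that are not a bond have an isolated separator.*

*Proof.* Choose $q$ uniformly. The expected number of configurations forbidden in the first two sentences of (T1), or in (T2), is $O(L^7/k)$. The expected number of bonds and knights is $O(1)$.

In (T3), the range $3\le r\le L/2$ is excluded by (T1). For $L/2<r<k-L$ there are $k^{O(k^{1/50})}$ choices for the sets of positions and values. These sets are matched with probability $1/\binom kr\le2^{-L/2}$.

Suppose that ten consecutive entries are not isolated. The pairs witnessing this contain a forest with five edges, each contributing a factor $O(Lk^{3/5}/k)$ to the expectation. So the expected number of such runs is $O(k\cdot k^{-3/2})$. The last claim now needs checking only for pairs at distance at most $(10,10)$. The expected number of these with a nonisolated separator is $O(k^{-3/10})$. ∎

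We call $q$ *typical* if it satisfies (T1)–(T4) and the further properties (T5)–(T10) below, which also hold for almost every pattern. Outside the proofs of these properties, $q$ is assumed typical.

Let $b$ be the number of bonds. An entry in no bond is a *single*. The bonds and singles are the *parts* of $q$, and $r_v\in\{1,2\}$ is the size of the part $v$.

## 3. Permutations with many copies of $q$

Let $M_n=\max_{p\in S_n}c_q(p)$, and let $T_n$ be the maximum of $\prod_v\binom{n_v}{r_v}$ subject to $\sum_v n_v=n$. For $n\ge k^3$ we have $T_n=(1-O(k^2/n))\,2^b(n/k)^k$.

**Proposition 3.1.** *For $n\ge k^3$ we have $T_n\le M_n\le(1+2\varepsilon)T_n$.*

*Proof.* For the lower bound, inflate each part into a monotone interval, in the direction of the part if it is a bond.

Let $\Lambda=\lim M_n/n^k$, which exists because $M_n/\binom nk$ is nonincreasing. Give the points of $p$ weights $g\ge0$. Inflating the points in proportion to their weights shows that
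$$\sum_{\text{copies }X}\ \prod_{x\in X}g(x)\le\Lambda\Big(\sum_x g(x)\Big)^k.\tag{1}$$
Put $u=n/k$. Let $I$ be a set of $au$ points, and take $g=e^\theta$ on $I$ and $g=1$ elsewhere. Then
$$\sum_Xe^{\theta|X\cap I|}\le\Lambda n^k\exp\big(a(e^\theta-1)\big).$$
So, with the normalization $\Lambda n^k$, the Chernoff bounds for a Poisson variable of mean $a$ apply to $|X\cap I|$.

Cut the positions into strips of length between $\lambda u$ and $2\lambda u$. Call a copy *tame* if every strip contains between $1$ and $4\lambda$ of its points, and each $q_i$ is played by a value within $k^{3/5}u/10$ of $q_iu$. By the Chernoff bounds, at most $\varepsilon\Lambda n^k$ copies are not tame.

Order the parts by taking the isolated entries from left to right, and then the other parts. For a tame copy $X$, let $C_v(X)$ be the set of points that play an entry of $v$ in some tame copy agreeing with $X$ on all earlier parts.

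We claim that these sets are disjoint. Suppose $x\in C_v(X)\cap C_{v'}(X)$ with $v$ earlier. The two copies witnessing this agree on the parts before $v$. If $v$ is not isolated, they agree on an isolated separator of the two entries that $x$ plays, which is impossible. If $v$ is isolated, then by (T4) the point $x$ lies within $O(\lambda u)$ positions of the point playing the previous isolated entry, or of the left end. Tameness then puts $v'$ within $O(\lambda)$ of $v$ in position and within $k^{3/5}$ in value, which is also impossible.

Hence $\Pi(X)=\prod_v\binom{|C_v(X)|}{r_v}\le T_n$. Choosing the parts in turn, uniformly from these sets, produces $X$ with probability $1/\Pi(X)$. Therefore
$$\sum_{X\text{ tame}}1/\Pi(X)\le1,\tag{2}$$
and $M_n\le T_n+\varepsilon\Lambda n^k$. Letting $n\to\infty$ gives $\Lambda\le2^bk^{-k}/(1-\varepsilon)$, and the result follows. ∎

From now on $m$ is an integer with $\exp(k^{1/40})\le m\le2\exp(k^{1/40})$. Thus $k^{O(\log k)}$ and $B^{O(B)}$ are $m^{o(1)}$, while $\varepsilon m^{O(B)}=o(1)$. We write $\delta$ for any quantity that is $O(m^{-c})$ for some absolute $c>0$, and $\approx$ for equality up to a factor $1+\delta$.

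The *place* of the entry $(i,q_i)$ is $(im,q_im)$. A copy is *localized* if each entry is played within $Lm/10$ of its place in both coordinates.

We will divide the points of $p$ into *blocks*, one for each part, except that the two entries of a knight share one block, called its *pool*. A knight together with its separator is a *unit*, and every other part is a unit by itself. For a unit $\omega$, let $f_\omega$ be the number of ways to play its entries, in the correct relative order, from their own blocks. A *conflict* is a pair of points in different units whose order, in position or in value, differs from that of their blocks in $q$.

**Theorem 3.2.** *Let $km\le n\le km+B$ and let $p\in S_n$ satisfy $c_q(p)\ge(1-B/m^2)T_n$. Then $p$ can be divided into blocks so that:*

1. *a block belonging to $r$ entries has $\approx rm$ points, all within $O(m)$ of the places of those entries;*
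2. *all but $O(\varepsilon T_n)$ copies are localized;*
3. *if there are $A$ conflicts, then $c_q(p)\le\prod_\omega f_\omega-(1-\delta)AT_n/m^2+O(\varepsilon T_n)$.*

We note a consequence of (i) and (T1). In a localized copy each entry is played from its own block, except that an entry of a close pair may be played from the block of its partner. Such a point is *misplaced*. Its pair has at least two separators, and it conflicts with the points playing all of them.

*Proof.* **Localization.** At least $(1-2B/m^2)T_n$ copies are tame. By (2), all but $k^{O(1)}T_n/m^2$ of them have $\Pi(X)\ge(1-k^{-10})T_n$. For such an $X$, concavity of the logarithm gives $|C_v(X)|=r_vm(1+O(k^{-5}))$ for all $v$, so these sets miss $o(m)$ points. Each $C_v(X)$ lies within $O(\lambda m)$ positions of the points of $X$ that play $v$. Counting points to the left, we find that the $i$th point of $X$ has position $(i+O(\lambda))m$. The same argument applies to the inverses. So only $k^{O(1)}T_n/m^2$ copies fail to be localized.

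**Cores.** For each entry, take the set of points within $Lm/10$ of its place, and merge the two sets of each close pair. The resulting sets are disjoint.

For each close pair that is not a bond, choose a separator. By (T1) these separators are distinct and lie in no close pair. A point playing the separator cuts the set $R$ of the pair into $a$ and $|R|-a$ points, and leaves at most $a(|R|-a)$ choices for the pair.

The bound on localized copies obtained in this way is at most $T_n$, and it is attained up to a factor $1-\delta$. So a set belonging to $r$ entries has size $\approx rm$. Also $a\approx m$ for all but a fraction $\delta$ of the points in the separator's set. Split each such $R$ at the median of the relevant coordinate.

We now have one set for each part, and a uniform selection from these sets is a copy with probability $1-\delta$. So at most a fraction $\delta$ of the pairs from two different sets are wrongly ordered. Delete the extreme fraction $\sqrt\delta$ of each set in each of the four directions. The remaining sets, the *cores*, are correctly ordered and contain all but $\delta m$ points. In particular they lie within $O(m)$ of their places.

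**Blocks.** Every point $x$ is in at least $c_q(p)-M_{n-1}\ge(1-\delta)T_n/m$ copies. Giving weight $m$ to $j\le3$ specified points in (1) shows that they lie together in $O(T_n/m^j)$ copies. Hence $x$ is in at least $(1-\delta)T_n/m$ localized copies whose other points all lie in cores. There are three cases.

* Suppose $x$ plays an entry of a bond, or an entry in no close pair. The other entries use their own cores, unless $x$ plays the separator of a knight. In that case the knight still has at most $(1+\delta)m^2$ choices.
* Suppose $x$ plays an entry of a knight. Each point of the separator's core allows $x$ only one of the two roles. So the unit has at most $(1+\delta)m^2$ completions.
* Suppose $x$ plays an entry of another close pair $\{v,v'\}$. For each separator $j$, let $s_j$ be the fraction of its core that allows $x$ to play $v$. Then $\prod_j s_j+\prod_j(1-s_j)\ge1-\delta$. There are at least two separators, so one of the products is at least $1-\delta$.

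In each case, assign $x$ to the block of the entry that it plays in almost all of these copies, using the pool in the second case. The lower bound $(1-\delta)T_n/m$ forces two conclusions. First, $x$ is in at most $\delta m$ conflicts. Second, it is in $\approx f_\omega/m$ of the selections for its unit $\omega$ whose other points lie in cores. The first conclusion gives (i).

In a tame copy, go through the isolated entries from left to right. If one is played from its own block, then the next is played within $O(\lambda m)$ of its place in position. By (i) and isolation, it too is played from its own block. The first is handled in the same way from the left end. By (T4) the copy is localized, which proves (ii).

Fix a conflict. By the two conclusions above, at least $(1-\delta)T_n/m^2$ of the $\prod f_\omega$ selections contain this conflict and no other. A copy with a misplaced point contains a conflict and a third point in conflict with one of its ends. So there are only $O(A\cdot\delta m\cdot T_n/m^3)$ such copies. This proves (iii). ∎

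Write the block sizes as $n_v=r_vm+d_v$, and call $d_v$ the *level* of $v$. For this purpose a pool counts as two blocks, as equal in size as possible. A *flaw* is a pair in a bond's block that is ordered oppositely to the bond. Define
$$\operatorname{cost}=\tfrac12\sum_{\text{singles}}d_v^2+\tfrac14\sum_{\text{bonds}}d_v(d_v-1)+\tfrac12(\text{number of flaws})+A,$$
and put $T(y)=y^{k-2b}\binom{2y}2^b$. Expanding logarithms in (iii) gives
$$c_q(p)\le T(m)\exp\Big(\frac{n-km}m-\frac{(1-\delta)\operatorname{cost}-\delta}{m^2}\Big).\tag{3}$$
The same expansion shows that $\log(T_n/T(m))-(n-km)/m$ lies between $-B/m^2$ and $1/m^2$. So the cost in Theorem 3.2 is at most $3B$.

We will also need an exact description of the copies that are not localized.

**Lemma 3.3.** *Let $p$ be divided into sets $V_v$, one for each part, lying within $O(m)$ of their places. Say that two points of different sets* cross *if they are wrongly ordered. Suppose that deleting $O(B)$ points removes all crossings. Then a copy that is not localized has all but at most $L$ of its points in one set $V_v$, and each of its other points crosses at least $L$ points of $V_v$.*

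*Proof.* Apply (T3) to the entries played by undeleted points of one set. There are at most two of them, or at least $k-L$.

Suppose that every set has at most two. Two entries that share a set are close, and all their separators are played by deleted points. By (T1) this happens for only $O(B)$ sets, so only $O(B)$ sets are unused. Each entry is then played within $O(Bm)$ of its place, and the copy is localized.

Otherwise some $V_v$ contains at least $k-L$ points of the copy. An outside point crossing fewer than $L$ of them would play an entry forbidden by (T2). ∎

## 4. The case where $q$ has no knights

Let $G$ be the graph on the parts of $q$ with a *horizontal* edge between parts consecutive in position, and a *vertical* edge between parts consecutive in value. This is the incidence graph of [1] with the bonds contracted. By (T1) it has no double edges. Let $G^\circ$ be its subgraph induced by the singles.

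A path $x,v,x'$ is a *turn* if it has one edge of each kind. It is *exceptional* if $v$ belongs to a pair at distance $(2,2)$ whose separators are $x$ and $x'$.

For a graph $H$, let $N(H)$ be the number of injective homomorphisms $\phi:H\to G^\circ$. Given distinct vertices $a,a'$ of $H$, we also count pairs $(\phi,v)$ of three kinds.

* In $N_1(H;a,a')$, the vertex $v$ is a single outside the image of $\phi$, and $\phi(a),v,\phi(a')$ is a nonexceptional turn.
* In $N_2(H;a,a')$, the vertex $v$ is a bond, and $\phi(a),\phi(a')$ are adjacent to the same entry of $v$.
* In $N_3(H;a,a')$, the vertex $v$ is a bond, and they are adjacent to different entries of $v$.

**Theorem 4.1.** *Equivalent typical patterns without knights have the same values of $N,N_1,N_2,N_3$ on all graphs with at most $s=\lfloor k^{1/40000}\rfloor$ vertices.*

By Proposition 3.1, equivalent typical patterns have the same $b$. Put $F_n(z)=\sum_cS_{n,q}(c)z^c$. The first lemma will let us detect the sizes of blocks.

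**Lemma 4.2.** *Let $m=k\mu+b+\lfloor k/2\rfloor$ with $\mu$ an integer. The products $\prod_iF_{e_i}(z)$, over multisets of $k-2b$ integers $e_i=m+O(B)$, are linearly independent.*

*Proof.* The maximum defining $T_n$ is found greedily, since each factor is log-concave. At $n=k\mu+b$ the singles receive $\mu$ points and the bonds receive $2\mu+1$. For $0\le j\le k-b$ it follows that
$$T_{k\mu+b+j}=T_{k\mu+b}\,(1+1/\mu)^j.$$
So the sums $\sum T_{e_i}$ for two different multisets differ by $\Theta(T_m)\,Q(1+1/\mu)$. Here $Q$ is a nonzero integer polynomial of degree $O(B)$, with coefficients at most $k$ in absolute value. Since $\mu>k$, the rational root theorem gives $|Q(1+1/\mu)|\ge\mu^{-O(B)}$. This is much larger than $k\varepsilon$. By Proposition 3.1, the products have distinct degrees $\sum M_{e_i}$. ∎

Consider a permutation divided into blocks with cost at most $3B$. Conflicts occur only between blocks adjacent in $G$, and involve only the $3B$ extreme positions or values of each. Such a division is unique, because $G$ has no double edges. Its *frame* consists of:

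* the two words that list the blocks of the points, in order of position and in order of value;
* the pattern of each bond block;
* in each single block, the coordinates of the *corner points*, meaning the points in both a horizontal and a vertical conflict.

Call a point *special* if it is in a conflict or a flaw.

**Lemma 4.3.** *Each frame has an integer polynomial $P(y)$ such that every permutation with that frame has $P(m)$ localized copies. It is divisible by $y^{k-O(B)}$, and its coefficients are at most $B^{O(B)}$ in absolute value. With $n_v=r_vy+d_v$,*
$$P(y)=\prod_v\binom{n_v}{r_v}\cdot\Big(1-\sum_{\text{conflicts}}\frac{r_ur_v}{n_un_v}-\sum_{\text{flaws}}\binom{n_v}2^{-1}+Z_3+Z_4+\cdots\Big).\tag{4}$$
*Here $Z_j$ is a linear combination of products of $j$ different factors taken from the $1/n_v$ and, for bonds, the $1/(n_v-1)$. If there are $\sigma$ special points, the coefficients of $Z_j$ have absolute sum at most $(O(\sigma))^j$.*

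*Proof.* Select $r_v$ points from each block. Whether they form a copy depends only on the set of special points selected. Expand this indicator by inclusion–exclusion. A set of $j$ special points gets a coefficient of size at most $2^j$. The probability of selecting it is a product of $j$ of the stated factors, times a constant at most $2^j$. The terms with $j\le2$ are those displayed.

A misplaced point conflicts only with adjacent blocks. So its pair is at distance $(2,2)$, and it is a corner point. Fix the set of misplaced points and apply the same expansion to the other entries. The conditions again depend only on conflicts and flaws, since consecutive entries outside a bond are played from different blocks. A misplaced point playing $v'$ contributes the factor $1/n_{v'}$ and requires a special point from each of two separator blocks. So these terms have $j\ge3$.

Only $O(B)$ blocks are bonds, have nonzero level, or occur in these terms. This gives the remaining claims. ∎

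By (4), $\log(P(y)/T(y))=(n-km)/y-\operatorname{cost}/y^2+O(y^{-3})$ as $y\to\infty$. So $P$ determines the cost.

By Lemma 3.3, every copy that is not localized lies inside one block. By (T3) this cannot be a bond block, which is monotone apart from $O(B)$ points. By (T2), a corner point is in no copy inside its block. So, summed over the patterns of a single block whose set of corner points is exactly $C$, the generating function for copies is
$$\sum_{C'\supseteq C}(-1)^{|C'\setminus C|}F_{n_v-|C'|}(z).\tag{5}$$
Here $C'$ ranges over the possible sets of corner points. The *inner polynomial* of a frame is the product of (5) over its single blocks.

*Proof of Theorem 4.1.* Take $m$ as in Lemma 4.2. Let $H$ have vertices $1,\dots,h$. When $a,a'$ are given, join both to an extra vertex $0$. We may assume that $1,\dots,h$ then have degree at most four, since otherwise the count is zero. Let $A_0\le3s$ be the total number of edges.

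**Labels.** Put $x_0=0$, and choose distinct integers $x_1,\dots,x_h\in[1,s^{18}]$ so that
$$\sum_{j\ne i}\frac{\beta_j}{x_j-x_i}\ne0\tag{6}$$
for every $i\ge1$ and every nonzero integer vector $\beta$ with at most eight nonzero terms, each of size at most $3s$. A random choice works, since there are $O(s^{17})$ conditions and each fails with probability at most $s^{-18}$. The sums in (6) then have size at least $s^{-144}$.

Put $D=s^{148}$, $d_i=Dx_i$ and $n=km+\sum d_i$. Then $\frac12\sum d_i^2+A_0\le B/2$. Define the weighted matching polynomial
$$\Phi_H(y)=\sum_{\text{matchings }E\text{ of }H}(-1)^{|E|}\prod_{i\text{ not covered by }E}(y+d_i).$$
To find $N(H)$, put $P^*=T(y)y^{-h}\Phi_H$. For the other counts put
$$P^*=T(y)y^{-h}\Big(\Phi_H-\frac{\Phi_{H-a}+\Phi_{H-a'}}y+\gamma\,\Phi_{H-a-a'}\Big),\tag{7}$$
with $\gamma=1/y$ for $N_1$ and $N_2$, and $\gamma=1/\binom{2y}2$ for $N_3$.

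**What the frequency sequence gives.** We have $P^*(m)\ge(1-B/m^2)T_n$, so Theorem 3.2 applies whenever $c_q(p)\ge P^*(m)$. By Lemma 4.3, different polynomials take different values at $m$, and these values are multiples of $m^{k-O(B)}$. The number of copies that are not localized is $O(\varepsilon T_n)$, which is far smaller. So the terms of $F_n$ in a short interval starting at degree $P^*(m)$ give the sum of the inner polynomials of all frames with $P=P^*$.

By Lemma 4.2, equivalent patterns have the same coefficient of each product $\prod F_{e_i}$ in this sum. Take the multiset $e$ that consists of $m+d_1,\dots,m+d_h$ and copies of $m$. For $N_1$, replace one $m$ by $m-1$. We show that its coefficient is the required count.

**The contributing frames.** By (5), a contributing frame has distinct single blocks $\phi(1),\dots,\phi(h)$ of levels at least $d_1,\dots,d_h$. Call these blocks *labelled*. The cost is $\frac12\sum d_i^2+A_0$ and $A_0<D$, so their levels are exactly the $d_i$. The other levels, the flaws and the conflicts together cost $A_0$.

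Let $a_{ij}$ count the conflicts between $\phi(i)$ and $\phi(j)$, and let $a_{i0}$ count those between $\phi(i)$ and unlabelled blocks. For each $i$, at most four of these numbers are nonzero. Divide $P$ by $T(y)y^{-h}\prod_j(y+d_j)$ and take the residue at $y=-d_i$. Every other $n_v$ has size $\Omega(D)$ there, so by (4) the residue is
$$-\frac1D\sum_{j\ne i}\frac{a_{ij}}{x_j-x_i}+O(s^3/D^2).$$
The same formula holds for $P^*$, with the adjacency matrix of our graph in place of $(a_{ij})$. Since $s^3/D=o(s^{-144})$, condition (6) shows that the two matrices agree. So $\phi$ is an injective homomorphism.

These conflicts use all of $A_0$. Hence there are no other conflicts, no flaws and no other nonzero levels. The choice of $e$ also forces $C'=\emptyset$ in every labelled block. For $N(H)$, each $\phi$ therefore gives exactly one frame. It has $P=P^*$ and contributes $1$.

For the other counts, $\phi(a)$ and $\phi(a')$ each conflict with one unlabelled point. The copies with no misplaced point are counted by (7), with $\gamma$ equal to the probability of selecting both of these points.

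| The two points | $\gamma$ |
|---|---|
| lie in different blocks | $1/y^2$ |
| are distinct points of a single block | $0$ |
| are distinct points of a bond block | $1/\binom{2y}2$ |
| coincide | $1/y$ |

In a single block they can coincide precisely at a turn. If the turn is exceptional, misplaced points add a positive term of degree $k-3$, and $P\ne P^*$. In a bond block, which is now monotone, they coincide precisely when $\phi(a)$ and $\phi(a')$ are adjacent to the same entry. Finally, by (5), a coincidence replaces $F_m$ by $F_{m-1}$ precisely when the block is a single. So the three coefficients are $N_1$, $N_2$ and $N_3$. ∎

## 5. The graph connection

We now show that these counts determine $q$. Put $\eta=10^{-6}$ and $R=\lfloor(\frac12+\eta)\log_3k\rfloor$. An *arc* is an ordered pair $(u,v)$ of adjacent vertices of $G^\circ$. To form its *kernel* $K(u,v)$, take the induced ball of radius $R$ around $u$ in $G^\circ-v$, root it at $u$, and repeatedly delete leaves other than the root.

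The graph $G$ is a union of two paths, which have four ends in all. The number of *features* of a connected subgraph is its cyclomatic number plus the number of bonds and ends that it contains.

**Lemma 5.1.** *Almost every $q$ has the following properties.*

* **(T5)** *$G^\circ$ is connected, and no connected subgraph of $G$ with at most $\frac1{10}\log k$ vertices has two features.*
* **(T6)** *The kernels have at most $k^{3\eta}$ vertices and are pairwise nonisomorphic as rooted graphs.*

*Proof.* A pattern satisfying (T1) arises from a permutation of length $k-b$ by inflating $b\le\log k$ entries into bonds. There are at most $2^bk!/b!$ ways to do this. So it suffices to bound the failure probability by $o(1)$, uniformly in $b$, for a random permutation of length $k-b$ with $b$ random entries marked as bonds. We may disregard outcomes with double edges.

**Property (T5).** Consider a subgraph with $t$ vertices and two features. A spanning tree with its edge directions, together with the features, can be specified in $O(16^tt^4)$ ways. If there are $j$ extra edges, the positions and values have $t+1-j$ free parameters, and each choice occurs with probability $O(k^{-t})$. An end removes one parameter, and a bond contributes a factor $O(k^{-1}\log k)$. So the expected number of such subgraphs is $O(16^tt^4k^{-1}\log^2k)$, whose sum over the stated range is $o(1)$.

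With high probability the bonds cut both paths into segments longer than $k^{9/10}$, and every horizontal segment meets every vertical one. Then $G^\circ$ is connected.

**Balls have few cycles.** Fix $i\le R$ and two vertices $u,u'$, specified by position. Reveal the $t=O(3^i)$ vertices within distance $i$ of $\{u,u'\}$ by asking for the value at a given position or the position of a given value. Call the answers and the two starting positions *seeds*. An answer is *bad* if it is within $2i+1$ of an earlier seed on the same axis. Each answer is bad with conditional probability $O(3^ik^{-1}\log k)$. So with probability $1-o(k^{-3})$ there are at most
$$E_i=(1+9^i/k)\log^2k$$
bad answers.

In a maximal run of consecutive revealed coordinates, successive seeds are at most $2i+1$ apart. So there are at least $t-O(E_i)$ runs on the two axes. The ball spans $2t$ edges less the number of runs, and hence at most $t+O(E_i)$. Assume this for all $u,u',i$. Every kernel then has $O(RE_R)\le k^{3\eta}$ vertices.

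**Balls differ in many vertices.** Take distinct arcs $(u,v)$ and $(u',v')$, and grow a breadth-first forest in $G$ from $\{u,u'\}$. Call a vertex *clean* if it has a unique shortest path from $\{u,u'\}$ and this path contains no bond. A clean vertex has three clean children, or four if it is a root, except for losses caused by nonforest edges, bonds and ends. Each of these causes at most one loss at any vertex, and at most two in all.

By (T5), up to depth $i_0=\lfloor\frac1{200}\log k\rfloor$ the component of $u$ contains at most two such causes. So if $u\ne u'$, then $u$ has a clean child $x\ne v$. If $u=u'$, take $x=v'$.

Let $n_i$ be the number of clean descendants of $x$ at depth $i$. Then $n_{i_0}\ge3^{i_0-5}$ and $n_{i+1}\ge3n_i-O(E_{i+1})$. Since $\sum_{i_0\le i\le R}3^{-i}E_i=o(1)$, we get $n_i=\Omega(3^i)$. Likewise, for $i_0\le i<R$, there are $\Omega(3^i)$ clean descendants at depth $i+1$ entered by an edge of each kind. All of them are at distance $i+1$ from $u$ in $G^\circ-v$, and at greater distance from $u'$ in $G^\circ-v'$.

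**Kernels differ.** In $G^\circ-v$, let $\Delta_i(u,v)$ be the number of edges between the spheres of radii $i$ and $i+1$ around $u$, minus the size of the outer sphere. For $i<R$ it is determined by $K(u,v)$.

Specify the two arcs by positions and directions. At stage $i$, reveal the bonds, $v$, $v'$, the ball of radius $i$ around $u$ in $G^\circ-v$, and the ball of radius $i+1$ around $u'$ in $G^\circ-v'$. This determines $\Delta_i(u',v')$. Let $X_i$ and $Y_i$ be the unrevealed positions and values next to those of the first ball. Then $\Delta_i(u,v)$ is a known number plus the number of entries with position in $X_i$ and value in $Y_i$. It becomes known at stage $i+1$.

Suppose that $i\ge\frac{1+\eta}2\log_3k$ and that $|X_i|,|Y_i|=\Theta(3^i)$, as the preceding step guarantees. The unknown number is then hypergeometric with variance $\Omega(k^\eta)$. So it takes any given value with conditional probability $O(k^{-\eta/2})$. There are $\Omega(\log k)$ such stages. The probability that the sets are this large and $\Delta_i(u,v)=\Delta_i(u',v')$ at every one of them is $k^{-\Omega(\log k)}$. A union bound over the pairs of arcs proves (T6). ∎

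**Theorem 5.2.** *Equivalent typical patterns without knights are symmetries of each other.*

*Proof.* Let $\mathcal K$ be the set of isomorphism types of kernels in the two graphs. For $H\in\mathcal K$, an injective homomorphism into $G^\circ-v$ that takes the root to $u$ has its image in $K(u,v)$. The matrix counting rooted injective homomorphisms between members of $\mathcal K$ is triangular, when they are ordered by number of edges, and has nonzero diagonal. So the indicator $I_K(u,v)$ of $K(u,v)\cong K$ is a linear combination of rooted counts in $G^\circ-v$. The coefficients are the same for both patterns.

A product of two injective counts is a sum of injective counts, one for each way that the images can overlap. So Theorem 4.1 shows that the following sums agree for the two patterns, for all $K,K'\in\mathcal K$:
$$\sum I_K(u,v),\qquad\sum I_K(u,v)I_{K'}(u,v'),\qquad\sum I_K(u,v)I_{K'}(v,u).$$
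By (T6), matching the arcs that have the same kernel gives an isomorphism $\psi$ between the two graphs $G^\circ$.

The sum of $I_K(u,v)I_{K'}(u',v)$ over nonexceptional turns $u,v,u'$ is a combination of the counts $N_1$, because both images avoid $v$. So $\psi$ preserves these turns. Similarly, $N_2$ and $N_3$ show that $\psi$ preserves the relations of being adjacent to the same entry of a bond, and to different entries of a bond.

By (T5), each vertex of $G^\circ$ has degree at least three. A vertex with an exceptional turn lies on a $4$-cycle, so it has degree four. In either case the nonexceptional turns join the edges at that vertex into a connected bipartite graph, whose sides are the horizontal and the vertical edges. Since $G^\circ$ is connected, $\psi$ preserves the two kinds of edge everywhere or exchanges them everywhere.

By (T5) again, the neighborhoods of the bonds are disjoint sets of four singles. So $\psi$ extends to a bijection between all the entries of the two patterns. It carries the position and value paths of one to those of the other, possibly reversed or exchanged. Such a bijection is a symmetry. ∎

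## 6. The case where $q$ has a knight

Points of a knight's separator block can move into the pool at very small expense, so Lemma 4.3 fails. We use this freedom to send one point deep into the pool.

After a symmetry, a given knight is increasing, has distance $(2,1)$, and has its separator above it. Suppose that its pool consists of two *halves* of size $m$, with $U$ below and to the left of $U'$, and that its separator block $V$ has size $m$. A point of $V$ lying between the halves completes $m^2$ triples. Its *loss* in any other position is the amount by which it falls short of $m^2$. If $U'$ has pattern $\pi$, a point placed after the first $j$ points of $U'$ has loss
$$\kappa_j(\pi)=\pi_1+\dots+\pi_j+\binom j2=j^2+\#\{(i,i'):i\le j<i',\ \pi_i>\pi_{i'}\}.\tag{8}$$
The same formula applies to $U$ after a half turn.

In this section $m$ is prime, $n=km$ and $12\le K\le2k^2$. Put
$$t(y)=y^4-y^2-Ky+K-1,\qquad c_K=T(m)\,t(m)/m^4.$$
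The polynomial $t$ is irreducible. Indeed $t(1)=-1$, so an integer root would be $0$ or $2$, giving $K=1$ or $K=11$. Quadratic factors would have to be $y^2+ay-a$ and $y^2-ay+a-2$, giving $a^2=-1$.

**Lemma 6.1.** *For any typical $q$, an $n$-permutation has exactly $c_K$ localized copies if and only if it has the following form. All levels are zero, there are no flaws, and every pool splits into halves. Exactly two points $x,x'$ have positive loss. They lie in the same separator block and have losses $K-1$ and $1$. There is exactly one conflict, between $x$ and a vertically adjacent block.*

*Proof.* Such a permutation has $T(m)m^{-4}\big(m(m^3-K)-(m^2-K+1)\big)=c_K$ localized copies.

Conversely, (3) shows that the cost is at most $1$. So $A\le1$ and no point is misplaced. Note that $c_K$ contains exactly four fewer factors of $m$ than $T(m)$.

Suppose $A=0$, so that $c_K=\prod f_\omega$. For a unit that is not a knight, $f_\omega$ is the value at $m$ of $y+d$ or $\binom{2y+d}2-i$, with $d,i=O(1)$. Remove any factors $y$ from this polynomial. Its value then divides $(2m-1)^bt(m)$. All coefficients involved are $m^{o(1)}$, so division with remainder shows that it divides $(2y-1)^bt(y)$ over $\mathbb Q$. The roots of the original polynomial therefore lie in $\{0,\frac12\}$, which forces $d=i=0$. Two possibilities remain.

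* Every knight unit has $3m$ points. Then its factor is $m^3-K_\omega$, with $K_\omega\ge0$ and $\sum K_\omega\le(1+\delta)m$. Each nonzero $K_\omega$ removes three factors of $m$, except that at most one may remove two. The total cannot be four.
* One knight unit has $3m+1$ points and one has $3m-1$. Their factors are $m^3\pm m^2-K_\omega$, the others are $m^3-K_\omega$, and $0\le K_\omega\le\delta m$ throughout. A total of four requires a factor $m^2(m\pm1)$. But $m\pm1$ does not divide $t(m)$.

So $A=1$, all levels are zero, and there are no flaws. By Theorem 3.2(iii), each knight has $f_\omega=m^3-K_\omega$ with $K_\omega\le\delta m$. Some point of its separator block then has loss zero, so its pool splits into halves.

If neither end of the conflict is in a knight unit, then $m-1$ divides $c_K$, which is false. So one end $x$ is in a knight unit $\omega$, and by (T1) the other is in a unit that is a single. Let $x$ lie in $m^2-a$ of the triples of $\omega$. These two units contribute the factor $m(m^3-K_\omega)-(m^2-a)$.

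If $x\in V$, then $a$ is its loss. Otherwise, after a half turn, $x$ is the first or the lowest point of $U$. In that case a point of $V$ moved $j$ steps into $U'$ adds $j$ to $a$. A point moved $j$ steps into $U$ subtracts at most $j$, and subtracts exactly $1$ if its loss is $1$. In all cases $|a|\le K_\omega$.

If $a=0$, our factor removes two or three factors of $m$. Each other knight removes zero or three, so the total is not four. Hence $a\ne0$ and our factor removes four. The other knights therefore have no losses, and our factor equals $t(m)$. This gives $K_\omega=K$ and $a=K-1$.

If $x$ were in the pool, each point moved into $U$ would add at least $2$ to $K_\omega-a$, and each point moved into $U'$ would add $\kappa_j-j$. A total of $1$ would force $K=2$. So $x\in V$, and exactly one other point has positive loss, equal to $1$. ∎

In the range of Lemma 6.1 the number of localized copies is a multiple of $m^{k-O(\log k)}$, and there are only $O(\varepsilon T_n)$ other copies. So $F_n$ determines how many permutations have this form, and how many nonlocalized copies they contain in total. The first number is the number of knights times a positive quantity depending only on $k,b,m,K$. In particular, *equivalent typical patterns have equally many knights.*

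To describe the second number, let $\rho$ be a symmetry of $q$. Write $\rho^*$ for its half turn, and put $A_\ell(\rho)=\{\rho_1,\dots,\rho_\ell\}$. The *types* of $\rho$ are the following pairs:

* the *pure* types $(k,A_\ell(\rho))$, for $1\le\ell\le k$;
* the *upper* type $(k-1,A_\ell(\rho))$, where $\rho_{\ell+1}=k$;
* the *lower* type $(k-1,A_\ell(\rho)-1)$, where $\rho_{\ell+1}=1$.

A type of any symmetry of $q$ is called a *$q$-type*. For $\theta=(h,A)$ with $|A|=\ell$, put
$$a=h-\max A,\qquad\deg\theta=a-\ell,\qquad\operatorname{ord}\theta=\sum_{i\in A}i+\binom\ell2 .$$
If $A=\{\alpha_1>\dots>\alpha_\ell\}$ and $\alpha_{\ell+1}=0$, the *gaps* of $\theta$ are $g_i=\alpha_i-\alpha_{i+1}$.

Each knight is put in the position described above by one symmetry $\rho$. Its upper half *supplies* the pure and upper types of $\rho$. Its lower half supplies the pure and lower types of $\rho^*$. Let $c_\theta\le2\log k$ be the number of halves that supply $\theta$.

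**Lemma 6.2.** *There are power series $W_\theta$ in $z$, depending only on $\theta$ and with coefficients rational in $m$, such that $\sum_\theta c_\theta W_\theta$ is the same modulo $z^{2k^2}$ for equivalent typical patterns. When $W_\theta$ is expanded in decreasing powers of $m$, its leading term is $m^{\deg\theta}\Psi_\theta(z)$, where*
$$\Psi_\theta(z)=\frac{z^{\operatorname{ord}\theta}\,(1+z^{2\ell+1})}{a!\,(h-\ell)!}\prod_{i=1}^{\ell}(1-z^i)^{-g_i}.\tag{9}$$

*Proof.* Apply Lemma 3.3 to a permutation from Lemma 6.1, treating the halves as separate sets. A nonlocalized copy lies inside one set, or consists of $x$ and points of the half into which $x$ has moved. Orient this half as $U'$ and let $\pi$ be its pattern.

The point $x$ is in a corner of $V$, so it lies in no copy inside $V$. The point $x'$ has passed exactly one point, which is in a corner of its half and lies in no nonlocalized copy. If $x'$ is in the same half as $x$, delete that corner from $\pi$. The loss of $x$ is then $\kappa_j(\pi)+2j+1$, with $\pi\in S_{m-1}$. Otherwise it is $\kappa_j(\pi)$, with $\pi\in S_m$. In both cases the two halves have $m!\,(m-1)!$ pairs of patterns.

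Condition on $J=\{\pi_1,\dots,\pi_j\}$. For copies that use none of these $j$ points, the expected number does not depend on $q$. Each other copy corresponds to a supplied type $(h,A)$, where $A$ records which of its values in $\pi$ lie in $J$.

Let $o_\theta(m,J)$ count the increasing maps $[h]\to[m]$ under which the preimage of $J$ is $A$. Put
$$w_\theta(m,J)=\frac{o_\theta(m,J)}{\binom m{|J|}\,\ell!\,(h-\ell)!}.$$
This is the probability of $J$ times the conditional expected number of copies of type $\theta$. Define
$$W_\theta=\sum_Jz^{\sum_{i\in J}i+\binom{|J|}2}\Big(w_\theta(m,J)+z^{2|J|+1}w_\theta(m-1,J)\Big).$$
Up to a factor and a summand common to both patterns, the total number of nonlocalized copies is the coefficient of $z^{K-1}$ in $\sum c_\theta W_\theta$. The coefficients below $z^{11}$ vanish by (T2). Each coefficient is a rational function of $m$ of degree $O(k)$. So agreement at all the available primes is an identity.

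For fixed $J$, the number $o_\theta(m,J)$ is a polynomial in $m$ of degree at most $a$. The leading term of $W_\theta$ therefore comes from $|J|=\ell$, where $J$ is the image of $A$. The elements above $\alpha_1$ can be mapped in $m^a/a!+O_k(m^{a-1})$ ways. Increasing by one the step of the map at an element of $(\alpha_{i+1},\alpha_i]$ increases the sum of $J$ by $i$. Summing over these steps gives (9). ∎

The last properties of typical patterns will prevent these leading terms from cancelling by accident. Put $w=\lfloor\log^2k\rfloor$. Call $\theta$ *relevant* if $\deg\theta\ge-2k/3$. Since $a\le k-\ell$, a relevant type has $\ell\le5k/6$. For even $k$, call $(k,A_{k/2}(\rho))$ and $(k,A_{k/2}(\rho^*))$ *twins*. By (8), twins have the same order. Each determines the other, and every knight supplies them together.

**Lemma 6.3.** *For almost every $q$ the eight symmetries are distinct, and the following hold for all symmetries $\rho,\rho'$.*

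* **(T7)** *For every $\ell$ we have $k-\max A_\ell(\rho)\le(k/\ell)\log^2k$. No $\rho_i$ with $|i-k/2|\le\log^3k$ equals $1$ or is a left-to-right maximum. If $\rho'\ne\rho$, then $\rho'_1\notin A_w(\rho)$.*
* **(T8)** *Let $w\le\ell\le5k/6$ and $j\in\mathbb Z$. If all but at most one of the $w$ largest elements of $A_\ell(\rho)$ lie in $j+A_{\lfloor5k/6\rfloor}(\rho')$, then $\rho'=\rho$ and $j=0$.*
* **(T9)** *Two different relevant $q$-types of the same degree, whose orders differ by at most $w$, are twins.*
* **(T10)** *If $\ell,\ell'$ are within $\log^3k$ of $k/2$ and $\rho'\notin\{\rho,\rho^*\}$, then $|\kappa_\ell(\rho)-\kappa_{\ell'}(\rho')|>2k$.*

*Proof.* Distinctness and (T7) follow from union bounds.

For (T8), fix $\ell$ and $(\rho',j)\ne(\rho,0)$. Let $Y$ consist of the largest $\lfloor wk/(2\ell)\rfloor$ values. With probability $1-e^{-\Omega(w)}$, at most $w$ of them lie in $A_\ell(\rho)$. Let $Z$ count the $y\in Y\cap A_{\lceil\ell/7\rceil}(\rho)$ for which $y-j\notin A_{\lfloor5k/6\rfloor}(\rho')$. All but $O(1)$ members of $Y$ are counted with probability $\Omega(\ell/k)$, so $\mathbb EZ=\Omega(w)$.

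A transposition changes $Z$ by $O(1)$, and the event $Z\ge i$ is certified by $2i$ entries. For such a function of a random permutation, McDiarmid's inequality [10] gives $\Pr(Z\le\mathbb EZ/2)\le e^{-\Omega(\mathbb EZ)}$. So $Z\ge2$ except with probability $e^{-\Omega(w)}$. There are $O(k^2)$ cases to consider, and (T8) follows.

For the rest we use the following estimate. If $\rho\ne\rho'$ and $1\le\ell,\ell'\le5k/6$, then for every integer $j$,
$$\Pr\big(\kappa_\ell(\rho)-\kappa_{\ell'}(\rho')=j\big)=O\big(1/(k\sqrt\mu)\big).\tag{10}$$
Here $\mu=\min(\ell,\ell')$, except that $\mu=\min(\ell,\ell',|\ell+\ell'-k|)$ when $\rho'=\rho^*$, and we assume $\mu>0$.

First consider a random $i$-subset of a set $\Omega\subseteq[k]$, where $|\Omega|\ge k/6$ and $1\le i\le|\Omega|/2$. Generate $i-1$ of its elements by choosing one from each of $i-1$ disjoint random pairs. Except with probability $e^{-\Omega(i)}$, a constant fraction of the pairs have difference $\Omega(k)$. By the Erdős–Littlewood–Offord inequality [6], the partial sum lies in a given interval of length $k$ with probability $O(i^{-1/2})$. The last element is uniform on at least $k/12$ values. So the whole sum takes a given value with probability $O(1/(k\sqrt i))$.

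Now take $\rho=q$. If $\rho'$ is its reverse, complement or half turn, the difference in (10) is a constant plus a linear form in the $q_i$, with at most three different coefficients. The commonest coefficient occurs at least $k/3$ times, and the next at least $\min(\mu,k/6)$ times. Conditioning on the remaining entries reduces this to the subset sum.

For the other four symmetries, assume $\ell\ge\ell'$. Condition on the positions of the $\ell'$ extreme values that determine $\kappa_{\ell'}(\rho')$. At least $\ell/12$ of the first $\ell$ positions, and at least $k/72$ of the others, remain free, except with probability $O(1/(k\sqrt\ell))$. This follows from a union bound when $\ell\le k^{1/10}$, and from hypergeometric tail bounds otherwise. The subset sum estimate again gives (10).

Property (T10) is immediate from (10).

For (T9), first take types of different symmetries. By (T7), equal degrees require $|\ell-\ell'|\le k\log^2k/\max(\ell,\ell')$. The order of a type is $\kappa_\ell$ or $\kappa_\ell-\ell$. Summing (10) over these pairs and over $O(w)$ values of $j$ gives $k^{-1/4+o(1)}$. This omits only the case $\rho'=\rho^*$, $\ell+\ell'=k$. There both types are pure by (T7), and their orders differ by $k|\ell-\ell'|$ by (8). So they are twins.

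Within one symmetry, successive $\kappa_\ell$ differ by more than $L$, by (T2). The order of the lower type lies between $\kappa_{\ell-1}$ and $\kappa_\ell$, at distances $\rho_\ell-1$ and $\ell$. Both exceed $L$, by (T1) and (T2). The upper type shares its order with one pure type, but has a different degree. ∎

**Theorem 6.4.** *Equivalent typical patterns with a knight are symmetries of each other.*

*Proof.* Let $q$ and $\tilde q$ have multiplicities $c_\theta$ and $\tilde c_\theta$. We first show that these agree on relevant types.

Suppose not. Among the types where they differ, take the largest degree $D$, and then the least order $K_0$ at that degree. Let $\mathcal S$ be the set of types of degree $D$ and order at most $K_0+w$ where they differ. Since $K_0\le k^2$, Lemma 6.2 gives
$$\sum_{\theta\in\mathcal S}(c_\theta-\tilde c_\theta)\Psi_\theta\equiv0\pmod{z^{K_0+w+1}}.\tag{11}$$
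So there are $\theta=(h,A)$ and $\tilde\theta=(\tilde h,\tilde A)$ in $\mathcal S$, both of order $K_0$, with $c_\theta>\tilde c_\theta$ and $\tilde c_{\tilde\theta}>c_{\tilde\theta}$. Let them be supplied as types of symmetries $\rho$ of $q$ and $\tilde\rho$ of $\tilde q$, and let their sizes be $\ell$ and $\tilde\ell$.

If $\tilde\ell\ge2$, the pure type of $\tilde\rho$ of size $\tilde\ell-1$ is also supplied, and its degree exceeds $D$. Hence
$$A_{\tilde\ell-1}(\tilde\rho)=A_{\tilde\ell-1}(\rho')\quad\text{for some symmetry }\rho'\text{ of }q.\tag{12}$$

**Case 1: $\mathcal S$ contains two types of the same pattern,** say of $q$. By (T9), $\theta=(k,A_{k/2}(\rho))$, and its twin also has degree $D$ and order $K_0$. By (T7), $\tilde\ell=k/2+O(\log^2k)$, the type $\tilde\theta$ is pure, and its maximum lies in the set (12).

Since $\kappa_{\tilde\ell-1}(\rho')$ is within $2k$ of $K_0$, (T10) gives $\rho'\in\{\rho,\rho^*\}$. By (T7), $\max\tilde A=\max A_{k/2}(\rho')$. Equality of degrees now gives $\tilde\ell=k/2$, and equality of orders gives $\tilde A=A_{k/2}(\rho')$. So $\tilde\theta$ is $\theta$ or its twin. But $c-\tilde c$ takes the same value on twins, a contradiction.

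**Case 2: it does not.** Then $\mathcal S=\{\theta,\tilde\theta\}$, and (11) says that $c_\theta\Psi_\theta\equiv\tilde c_{\tilde\theta}\Psi_{\tilde\theta}$. A power series with constant term $1$ is uniquely a product $\prod_i(1-z^i)^{-e_i}$. So the exponents $e_1,\dots,e_w$ agree for the two sides. By (9), $e_i=g_i>0$ for $i\le\ell$, and $e_{\ell+1}=0$. If $\min(\ell,\tilde\ell)<w$, this gives $A=\tilde A$, and the degrees give $\theta=\tilde\theta$, a contradiction.

So we may assume $w\le\ell\le\tilde\ell$. The $w$ largest elements of $A_\ell(\rho)$ and of $A_{\tilde\ell}(\tilde\rho)$ are translates of each other. By (12) and (T8), $\rho'=\rho$ and the translation is zero. If $\tilde\ell>\ell$, then
$$\operatorname{ord}\tilde\theta>\kappa_{\tilde\ell-1}(\rho)\ge\operatorname{ord}\theta,$$
which is false. So $\tilde\ell=\ell$, and the two types have the same $a$.

The lowest coefficients give $c_\theta/(h-\ell)!=\tilde c_{\tilde\theta}/(\tilde h-\ell)!$. The multiplicities are at most $2\log k$, while $k-\ell\ge k/6$. So $h=\tilde h$, and therefore $\max A=\max\tilde A$. As the translation is zero, both types are lower or neither is. Equality of orders now gives $\rho_\ell=\tilde\rho_\ell$. So $\theta=\tilde\theta$, again a contradiction.

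**Recovering the pattern.** Let $\rho$ be the symmetry belonging to some knight of $q$, and put $\ell_0=\lfloor2k/3\rfloor$. Pure types of size at most $\ell_0$ are relevant. So $A_{\ell_0}(\rho)=A_{\ell_0}(\tilde\rho)$ for some symmetry $\tilde\rho$ of $\tilde q$ whose pure types are supplied.

Suppose that $A_\ell(\rho)=A_\ell(\tilde\rho)$ with $2\le\ell\le\ell_0$. Then $A_{\ell-1}(\tilde\rho)$ equals some $A_{\ell-1}(\rho')$ and is contained in $A_\ell(\rho)$. By (T8), or by (T7) if $\ell<w$, we have $\rho'=\rho$. By descending induction, $\rho$ and $\tilde\rho$ have the same first $\ell_0$ entries.

In the same way, $\rho^*$ has the same first $\ell_0$ entries as some symmetry $\tilde\sigma$ of $\tilde q$. For $\ell=\lceil k/2\rceil$ we then have $A_\ell(\tilde\sigma)=A_\ell(\rho^*)=A_\ell(\tilde\rho^*)$. So $\tilde\sigma=\tilde\rho^*$ by (T8). Hence $\rho$ and $\tilde\rho$ also have the same last $\ell_0$ entries, and $\rho=\tilde\rho$. ∎

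*Proof of Theorem 1.1.* Equivalent patterns have the same length, namely the least $n$ with $M_n>0$. Equivalent typical patterns have equally many knights, so they are symmetries of each other by Theorems 5.2 and 6.4.

By Lemmas 2.1, 5.1 and 6.3, only $o(k!)$ patterns are not typical. Each of them is equivalent to at most eight typical patterns. Discard those as well. The remaining $(1-o(1))\,k!$ patterns are equivalent only to their symmetries, and each has eight distinct symmetries. ∎

Our argument relies on knowing the permutations with nearly the most copies of $q$, and it says nothing about the exceptional patterns. Theorem 1.1 and the classification for length four [5] suggest that there are no exceptions.

**Conjecture 6.5.** *Any two strongly Wilf equivalent patterns are symmetries of each other.*
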